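\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.5cm,vmargin=30mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\SL{\operatorname{SL}}
\def\Lsurf{\mathrm{L}}
\def\lX{\mathtt{X}}
\def\lY{\mathtt{Y}}
\def\ls{\mathtt{s}}
\def\lt{\mathtt{t}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A short proof of divergence in the periodic wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T(a,b)$ be the billiard table obtained by removing from the plane a $\ZZ^2$-periodic array of $a\times b$ rectangles. V.~Delecroix proved that the trajectories in direction $\theta$ are self-avoiding, hence divergent, when a continued fraction expansion of $(a,b,\theta)$ satisfies a parity condition. We give a short elementary proof, which rests on a sign condition preserved by two substitutions on four letters. We also recover the consequence that, for rational and certain quadratic parameters, the divergent directions are dense and have Hausdorff dimension at least $1/2$.

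\begin{center}\textbf{R\'esum\'e}\end{center}

Nous donnons une preuve courte et \'el\'ementaire du th\'eor\`eme de V.~Delecroix sur les trajectoires auto-\'evitantes du vent dans les arbres. Elle repose sur une condition de signe pr\'eserv\'ee par deux substitutions sur quatre lettres.
\end{abstract}

\section{Introduction}

The wind-tree model of P.~and T.~Ehrenfest~\cite{EE} describes a particle bouncing elastically among rectangular scatterers. We consider the periodic version of J.~Hardy and J.~Weber~\cite{HW}. For $0<a,b<1$, the table $T(a,b)$ is the plane with a rectangle of width $a$ and height $b$ removed around each point of $\ZZ^2$. A trajectory stops if it hits a corner. It is \emph{self-avoiding} if it never passes twice through the same point. We call a direction $\theta$ \emph{divergent} if, along every infinite forward trajectory with initial angle $\theta$, the distance to the starting point tends to infinity.

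The purpose of this paper is to give a simpler proof of the two theorems of V.~Delecroix~\cite{D}. The first is a consequence of the second.

\begin{theorem}[\cite{D}]\label{thm:parameters}
Suppose that $a$ and $b$ are rational, or that $1/(1-a)=x+y\sqrt D$ and $1/(1-b)=(1-x)+y\sqrt D$ for some rationals $x,y$ and some square-free integer $D>1$. Then the set $\Lambda\subset S^1$ of divergent directions of $T(a,b)$ is dense and has Hausdorff dimension at least $1/2$.
\end{theorem}

The second theorem is phrased in terms of a continued fraction algorithm. For a quadruple $Z=(x_1,x_2,y_1,y_2)$ of positive numbers, put\footnote{The introduction of the 2011 arXiv version of \cite{D} prints $y_2$ in place of $y_1$ in the formulas involving $n$. We use the formula of Section~3.3 of that paper, which is the one proved there and the one consistent with~\eqref{eq:stop}.}
\[
m=\left\lfloor\frac{x_1}{y_1+y_2}\right\rfloor,\qquad
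n=\left\lfloor\frac{x_2}{y_1}\right\rfloor,\qquad
F(Z)=\bigl(y_1,\ y_2,\ x_1-m(y_1+y_2),\ x_2-ny_1\bigr).
\]
Two consecutive applications of $F$ subtract nothing exactly when
\begin{equation}\label{eq:stop}
x_1+x_2>y_1>x_2\quad\text{and}\quad y_1+y_2>x_1>y_2 .
\end{equation}
The quadruple $Z$ is \emph{$F$-renormalizable} if all the $F^k(Z)$, $k\ge0$, are positive and none satisfies~\eqref{eq:stop}. Its \emph{$F$-convergents} are then the pairs $(m_k,n_k)$ attached to the $F^k(Z)$.

\begin{theorem}[\cite{D}]\label{thm:main}
Let $0<a,b<1$ and $0<\theta<\pi/2$, and let
\[
Z=\bigl((1-b)\cos\theta,\ b\cos\theta,\ (1-a)\sin\theta,\ a\sin\theta\bigr).
\]
If $Z$ is $F$-renormalizable and every $n_k$ is even, then all infinite forward trajectories of $T(a,b)$ in direction $\theta$ are self-avoiding, and $\theta$ is divergent.
\end{theorem}

The proof in \cite{D}, the only one we know of, uses the induction of S.~Ferenczi and L.~Zamboni~\cite{FZ1,FZ2} to cut a trajectory at each scale into pieces of six types. It computes the endpoints and bounding boxes of the pieces by recursions on eight integers, checks how the boxes fit together, and treats the smallest scales separately.

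We do not compute the size of any piece. We show instead that a trajectory cannot close up, because each portion of it crosses some row or column of scatterers exactly once. Renormalization does not visibly preserve such a crossing. It does so once we impose a sign condition on one auxiliary counter as well, and checking this takes two linear formulas (Lemma~\ref{lem:cut}). Any portion of trajectory can be renormalized until it moves only horizontally or only vertically, and then the condition is evident. This proof of Theorem~\ref{thm:main} uses no outside result.

Several ingredients come from earlier work. The map $F$, the coding by substitutions (on six letters) and the observation that an even number of bounces cancels out are from~\cite{D}. Renormalizing cutting sequences by twisting cylinders is classical, see for instance~\cite{SU}. Our counter and the horizontal position are a combinatorial form of one of the two-dimensional blocks of homology used in~\cite{DHL,FU}, and our cuts resemble the junctions between bridges in the theory of self-avoiding walks~\cite{HaWe}. The dimension estimate in Theorem~\ref{thm:parameters} follows the idea of~\cite{D}. The directions it provides are not dense, so we add an argument for density. It extends one of P.~Hubert, S.~Leli\`evre and S.~Troubetzkoy~\cite{HLT}, who found dense sets of escaping rational directions for a class of rational parameters.

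Divergence is exceptional: for all $(a,b)$ and almost every $\theta$, the flow is recurrent~\cite{AH} (see also~\cite{HLT}), has diffusion rate $2/3$~\cite{DHL} and is not ergodic~\cite{FU}. Diffusion rates in non-generic directions are studied in~\cite{CHLP}, and invariant sets in~\cite{Tu}.

Section~\ref{section:coding} sets up the coding. Section~\ref{subsection:induction} describes the action of $F$ on codings. Theorem~\ref{thm:parameters} is deduced from Theorem~\ref{thm:main} in Section~\ref{subsection:veech}, and Theorem~\ref{thm:main} is proved, independently of that section, in Section~\ref{subsection:main}. We end with an example.

\section{The wind-tree coding}\label{section:coding}

Fix $(a,b,\theta)$ with $0<\theta<\pi/2$, and let $Z=(x_1,x_2,y_1,y_2)$ be given by the formula in Theorem~\ref{thm:main}. We multiply abscissae by $\sin\theta$ and ordinates by $\cos\theta$, so that the velocity is always proportional to $(\pm1,\pm1)$.

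\subsection{Crossroads and corridors}

Prolonging the sides of the scatterers divides the table into rectangular \emph{cells} of three kinds: \emph{crossroads} of size $y_1\times x_1$, \emph{horizontal corridors} of size $y_2\times x_1$, and \emph{vertical corridors} of size $y_1\times x_2$. The particle goes straight through a crossroad. It runs through a corridor from one end to the other, possibly bouncing on the two walls, and arrives at the next crossroad.

\begin{lemma}\label{lem:crossroads}
If no bi-infinite trajectory in direction $\theta$ visits a crossroad twice, then every infinite forward trajectory in direction $\theta$ is self-avoiding, and $\theta$ is divergent.
\end{lemma}

\begin{proof}
The particle never leaves a crossroad by the side through which it entered, so two visits to a corridor give two visits to an adjacent crossroad. Hence a bi-infinite trajectory visits each cell at most once. The same holds for a forward trajectory. Indeed, only countably many trajectories in direction $\theta$ hit a corner, so a finite piece can be moved slightly onto a bi-infinite trajectory without changing its sequence of cells.

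During a visit to a cell one of the coordinates is strictly monotone, which gives self-avoidance. Each visit lasts a finite time and a bounded set meets finitely many cells, which gives divergence.
\end{proof}

\subsection{From $T(a,b)$ to words on four letters}\label{subsection:words}

Let $\Lsurf(Z)$ be the translation surface obtained by gluing the opposite sides of the polygon of Figure~\ref{fig:L}. It consists of a crossroad $A$, a horizontal corridor $H$ and a vertical corridor $V$. All their corners are identified to a single point $p$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) rectangle (2.6,1.8);
\draw (2.6,0) rectangle (4.8,1.8);
\draw (0,1.8) rectangle (2.6,3.3);
\draw[line width=2pt] (2.6,0)--(2.6,3.3);
\draw[line width=2pt] (0,1.8)--(4.8,1.8);
\foreach \q in {(0,0),(2.6,0),(4.8,0),(0,1.8),(2.6,1.8),(4.8,1.8),(0,3.3),(2.6,3.3)}
  \fill \q circle (3pt);
\node at (1.1,0.8) {$A$};
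\node at (3.9,0.8) {$H$};
\node at (0.7,2.7) {$V$};
\node[right] at (2.6,0.9) {$\lX$};
\node[above] at (1.5,1.8) {$\lY$};
\node[right] at (2.6,2.6) {$\ls$};
\node[above] at (3.8,1.8) {$\lt$};
\node[below] at (1.3,0) {$y_1$};
\node[below] at (3.7,0) {$y_2$};
\node[left] at (0,0.9) {$x_1$};
\node[left] at (0,2.55) {$x_2$};
\end{tikzpicture}
\caption{The surface $\Lsurf(Z)$ and its four labelled sides.}
\label{fig:L}
\end{figure}

At each moment, map the current cell onto $A$, $H$ or $V$ by a translation and the reflections in the axes that bring the velocity to $(1,1)$. This turns a billiard trajectory into a straight line of slope $1$ in $\Lsurf(Z)$ that avoids $p$. We record a letter whenever the line crosses one of four sides.
\begin{center}
\begin{tabular}{c|l|l}
letter & side & event in the billiard\\ \hline
$\lX$ & right side of $A$ & the particle enters a horizontal corridor\\
$\lY$ & top of $A$ & the particle enters a vertical corridor\\
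$\ls$ & right side of $V$ & the horizontal velocity is reversed\\
$\lt$ & top of $H$ & the vertical velocity is reversed
\end{tabular}
\end{center}
The letters $\lX$ and $\lY$ are called \emph{steps}. A \emph{coding for $Z$} is the word read along a bi-infinite line of slope $1$ in $\Lsurf(Z)\setminus\{p\}$. It is a bi-infinite concatenation of blocks $\lX\lt^j$ and $\lY\ls^j$ with $j\geq0$, each of which describes the passage from a crossroad to a neighbouring one. Exchanging the two axes has the effect
\begin{equation}\label{eq:symmetry}
(x_1,x_2)\leftrightarrow(y_1,y_2),\qquad \lX\leftrightarrow\lY,\qquad \ls\leftrightarrow\lt .
\end{equation}

\section{Divergent codings}

\subsection{The induction as a pair of substitutions}\label{subsection:induction}

For integers $m,n\ge0$, define two substitutions by
\[
\sigma_{m,n}:\ \begin{cases}\lY\mapsto \lX^m\,\lY\,\ls^n\\ \lt\mapsto\lX^m\,\lt\end{cases}
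\qquad\text{and}\qquad
\tau_{m,n}:\ \begin{cases}\lX\mapsto \lY^m\,\lX\,\lt^n\\ \ls\mapsto\lY^m\,\ls,\end{cases}
\]
the other letters being fixed. The symmetry~\eqref{eq:symmetry} exchanges them.

\begin{lemma}\label{lem:substitution}
Suppose that $Z'=(x_1-m(y_1+y_2),\,x_2-ny_1,\,y_1,\,y_2)$ is positive. Then every coding for $Z$ is the image under $\sigma_{m,n}$ of a coding for $Z'$.
\end{lemma}

\begin{proof}
The horizontal sides cut $\Lsurf(Z)$ into two cylinders: $A\cup H$, of circumference $y_1+y_2$ and height $x_1$, and $V$, of circumference $y_1$ and height $x_2$. The surface $\Lsurf(Z')$ is glued in the same way from cylinders whose heights are smaller by $m$ and $n$ circumferences. So a line of slope $1$ entering a cylinder at a given point leaves it at the same point in both surfaces, after $m$ or $n$ more turns in $\Lsurf(Z)$. This matches the bi-infinite lines avoiding $p$ in the two surfaces.

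A crossing of $A\cup H$ reads $\lX^j\lY$ or $\lX^j\lt$, and the extra turns add $m$ to $j$. After each $\lY$ comes a crossing of $V$, which reads $\ls^j$, and the extra turns add $n$ to $j$.
\end{proof}

Now let $Z$ be $F$-renormalizable. Let $Z_k$ be $F^k(Z)$ for even $k$, and its image under~\eqref{eq:symmetry} for odd $k$. The passage from $Z_k$ to $Z_{k+1}$ thus reduces $(x_1,x_2)$ modulo $(y_1+y_2,y_1)$ if $k$ is even, and $(y_1,y_2)$ modulo $(x_1+x_2,x_1)$ if $k$ is odd. By Lemma~\ref{lem:substitution} and its symmetric version, a coding $W_0$ for $Z$ gives codings $W_k$ for $Z_k$ such that
\begin{equation}\label{eq:tower}
W_k=\sigma_{m_k,n_k}(W_{k+1})\quad(k\text{ even}),\qquad
W_k=\tau_{m_k,n_k}(W_{k+1})\quad(k\text{ odd}).
\end{equation}
Each letter occurs exactly once in its own image, and we identify it with that occurrence. In this way $W_{k+1}$ is obtained from $W_k$ by deleting letters, and the deleted steps are all of the same kind.

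\begin{lemma}\label{lem:infinitely}
We have $m_k\geq1$ for infinitely many even $k$ and for infinitely many odd $k$.
\end{lemma}

\begin{proof}
Suppose that $m_k=0$ for all large even $k$, the odd case being symmetric. Then $x_1$ is eventually a positive constant. Each nontrivial reduction of $(y_1,y_2)$ lowers $y_1+y_2$ by at least $x_1$, so $(y_1,y_2)$ is eventually constant. After one more reduction $(x_1,x_2)$ is constant too, and then~\eqref{eq:stop} holds, a contradiction.
\end{proof}

\subsection{Divergent directions for Veech parameters}\label{subsection:veech}

In this section we deduce Theorem~\ref{thm:parameters} from Theorem~\ref{thm:main}. Let $(a,b)$ be as in Theorem~\ref{thm:parameters}. The numbers $b/((1-a)(1-b))$ and $a/((1-a)(1-b))$ are rational: in the quadratic case they equal $Dy^2-x^2$ and $Dy^2-(1-x)^2$. We can therefore choose $\lambda_h,\lambda_v>1$ such that
\[
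m_h=\lambda_h(1-b),\qquad n_h=\frac{\lambda_h\,b}{1-a},\qquad
m_v=\lambda_v(1-a),\qquad n_v=\frac{\lambda_v\,a}{1-b}
\]
are positive integers, with $n_h$ and $n_v$ even.

\begin{proposition}\label{prop:dimension}
For any positive integers $k_0,k_1,\dots$, the angle $\theta\in(0,\pi/2)$ defined by
\[
\cot\theta=k_0\lambda_h+\cfrac1{k_1\lambda_v+\cfrac1{k_2\lambda_h+\cdots}}
\]
is divergent. These angles form a set of Hausdorff dimension greater than $1/2$.
\end{proposition}

\begin{proof}
Write $Z(c,d)=((1-b)c,\,bc,\,(1-a)d,\,ad)$, and suppose that $c=k\lambda_hd+c'$ with $0<c'<d/\lambda_v$. Then $c'<(1-a)d$, and
\[
(1-b)c=km_h\,d+(1-b)c',\qquad bc=kn_h\,(1-a)d+bc'
\]
are divisions with remainder. So the reduction of $(x_1,x_2)$ takes $Z(c,d)$ to $Z(c',d)$, with $(m,n)=(km_h,kn_h)$. The symmetric statement holds for $(y_1,y_2)$. It follows that $Z(\cos\theta,\sin\theta)$ is $F$-renormalizable with convergents $(k_0m_h,k_0n_h),(k_1m_v,k_1n_v),\dots$, and Theorem~\ref{thm:main} applies.

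For the dimension we use \cite[Proposition~9.7]{Fa}: if contractions $f_1,\dots,f_N$ of $[0,1]$ have disjoint images and satisfy $|f_k(z)-f_k(z')|\ge r_k|z-z'|$ with $r_k>0$, then their attractor has dimension at least the solution $\delta$ of $\sum r_k^\delta=1$. Let $\lambda=\sqrt{\lambda_h\lambda_v}>1$. The maps $f_k(z)=1/(k\lambda+z)$ satisfy these hypotheses with $r_k=(k\lambda+1)^{-2}$. For large $N$ we have $\sum r_k^{1/2}>1$, hence $\delta>1/2$. Finally, for each point $z$ of the attractor, the angle with $\tan\theta=z\sqrt{\lambda_v/\lambda_h}$ has the required form.
\end{proof}

\begin{proposition}\label{prop:dense}
The divergent directions of $T(a,b)$ are dense in $S^1$.
\end{proposition}

\begin{proof}
We work with the unscaled table and with $\Lsurf=\Lsurf(1-b,b,1-a,a)$. By the theorem of K.~Calta and C.~McMullen~\cite{Ca,Mc}, the derivatives of the orientation-preserving affine homeomorphisms of $\Lsurf$ form a lattice in $\SL(2,\RR)$. Recall that all orbits of a lattice in $\PP^1(\RR)$ are dense.

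The four labelled sides cut $\Lsurf$ into a disc, so $\pi_1(\Lsurf\setminus\{p\})$ is the free group on $\lX,\lY,\ls,\lt$. A small loop around $p$ reads
\[
\kappa=\lX\,\lt\,\lX^{-1}\,\ls\,\lt^{-1}\,\lY\,\ls^{-1}\,\lY^{-1}.
\]
A path in $\Lsurf\setminus\{p\}$ lifts to the table if we reflect it at each crossing of $\ls$ or $\lt$, and straight lines lift to billiard trajectories. The effect of a loop on the row of the current crossroad and on the vertical orientation is given by the homomorphism $\rho$ to the isometry group of $\ZZ$ with
\[
\rho(\lX)=\rho(\ls)=\mathrm{id},\qquad\rho(\lY):z\mapsto z+1,\qquad\rho(\lt):z\mapsto-z .
\]
In particular, a closed geodesic whose image under $\rho$ is a nonzero translation lifts to trajectories that drift vertically to infinity.

The affine maps preserving the parity of the number of letters $\lt$ in each loop form a subgroup $\Gamma$ of finite index. Let $g\in\Gamma$ and $\rho'=\rho\circ g_*$. Then $\rho'(\lt)$ is a reflection, while $\rho'(\lY)$, $\rho'(\lX)$, $\rho'(\ls)$ are translations, say by $\alpha$, $\beta$, $\beta'$. Since $g_*\kappa$ is conjugate to $\kappa$ and $\rho(\kappa)=\mathrm{id}$, the translation $\rho'(\kappa)$, of amount $2(\beta-\beta')$, is trivial. So $\beta=\beta'$. Since $\rho'$ has the same infinite image as $\rho$, we have $(\alpha,\beta)\neq(0,0)$.

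For $k\geq1$, a line in direction $(1,k\lambda_v)$ makes exactly $km_v$ turns when it crosses the vertical cylinder $A\cup V$, and $kn_v$ turns when it crosses $H$. So if it avoids $p$ it is closed, with cyclic word $\lY^{km_v}\lX\,\lt^{kn_v}$ or $\lY^{km_v}\ls$. As $n_v$ is even, $\rho'$ sends both words to the translation by $km_v\alpha+\beta$, which is nonzero for large $k$. Applying $g$, we see that the direction $g\cdot(1,k\lambda_v)$ and its opposite are divergent for large $k$. In $\PP^1(\RR)$ these directions tend to $g\cdot(0,1)$, and the points $g\cdot(0,1)$, $g\in\Gamma$, are dense.
\end{proof}

Propositions~\ref{prop:dimension} and~\ref{prop:dense} together give Theorem~\ref{thm:parameters}.

\subsection{Cuts: proof of the main theorem}\label{subsection:main}

A \emph{gap} of a finite word is one of its two ends or a place between two consecutive letters.

\begin{definition}
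Let $w$ be a finite word in which one letter $\lX$ is marked. We attach to each gap a triple $(\eps,\xi,\eta)\in\{\pm1\}\times(\ZZ+\frac12)\times\ZZ$. The gap just before the marked letter receives $(1,-\frac12,0)$, and passing over a letter from left to right changes one entry:
\[
\lX:\ \xi\mapsto\xi+\eps,\qquad\quad
\lY\text{ or }\lt:\ \eta\mapsto\eta+\eps,\qquad\quad
\ls:\ \eps\mapsto-\eps .
\]
The marked letter is a \emph{cut} of $w$ if
\[
\xi<0,\ \eta\le0\ \text{ at every gap to its left},\qquad
\xi>0,\ \eta\ge0\ \text{ at every gap to its right}.
\]
For a marked letter $\lY$, cuts are defined through the symmetry~\eqref{eq:symmetry}.
\end{definition}

In the billiard, orient the horizontal axis along the motion in the marked corridor. Then $\eps$ is the sign of the horizontal velocity, and $\xi$ is the abscissa of the current crossroad, counted in periods from that corridor. The entry $\eta$ is the auxiliary counter mentioned in the introduction.

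\begin{lemma}\label{lem:cut}
If $n$ is even, a cut of $w$ is also a cut of $\sigma_{m,n}(w)$ and of $\tau_{m,n}(w)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the cut is a letter $\lX$. A gap of $w$ with triple $(\eps,\xi,\eta)$ determines a gap of each image, whose triple is
\begin{align*}
&\bigl(\eps,\ \xi+m\eta,\ \eta\bigr)&&\text{in }\sigma_{m,n}(w),\\
&\bigl(\eps,\ \xi,\ \eta+m(\xi-\tfrac\eps2)+n(\xi+\tfrac12)\bigr)&&\text{in }\tau_{m,n}(w).
\end{align*}
Indeed, these formulas are correct at the gap before the marked letter, where they give $(1,-\frac12,0)$ and $(1,-\frac12,-m)$. They also vary correctly across each letter:
\begin{itemize}
\item $\lX^m\lY\ls^n$ and $\lX^m\lt$ add $m\eps$ to $\xi$ and $\eps$ to $\eta$, and they preserve $\eps$ because $n$ is even;
\item $\lY^m\lX\lt^n$ adds $\eps$ to $\xi$ and $(m+n)\eps$ to $\eta$;
\item $\lY^m\ls$ adds $m\eps$ to $\eta$ and then reverses $\eps$.
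\end{itemize}
Each of $\eta$, $\xi-\frac\eps2$ and $\xi+\frac12$ is zero or has the sign of $\xi$. So the required inequalities hold at these gaps.

Any other gap lies inside the image of one letter. In such an image the letters $\ls$ come last, so $\xi$ and $\eta$ vary monotonically, and for an unmarked letter the inequalities follow from those at the two ends. In the image of the marked letter, which is $\lX$ or $\lY^m\lX\lt^n$, they are immediate.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $Z$ be $F$-renormalizable with all $n_k$ even. If a finite factor $w$ of a coding for $Z$ contains a step, then it has a cut.
\end{proposition}

\begin{proof}
Let $W_0$ be the coding and $W_1,W_2,\dots$ the words of~\eqref{eq:tower}. Let $w_k$ be the factor of $W_k$ formed by the letters of $w$ that belong to $W_k$.

By Lemma~\ref{lem:infinitely}, there are arbitrarily large $k$ for which the passage from $W_{k+1}$ to $W_k$ inserts a $\lY$ just before each $\lX$, and likewise with $\lX$ and $\lY$ exchanged. This has two consequences. First, every $W_k$ contains both kinds of steps infinitely often in both directions. Second, the decreasing sequence $(w_k)$, which is eventually constant, ends up with at most one step, since otherwise letters of $w$ would keep being inserted just before its second step.

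Take the first $k$ for which $w_k$ does not contain both kinds of steps. Only one kind is deleted at a time, so $w_k$ still contains a step. By symmetry we may assume that it is an $\lX$, and we mark it. Let $\lY_-$ and $\lY_+$ be the nearest letters $\lY$ of $W_k$ to its left and to its right. They are not in $w_k$, so in $W_0$ the word $w$ lies strictly between them. For $0\le i\le k$, let $u_i$ be the factor of $W_i$ that starts just after $\lY_-$ and ends with $\lY_+$.

The word $u_k$ consists of a power of $\ls$, then blocks $\lX\lt^j$, then $\lY_+$. The initial letters $\ls$ do not change $\xi$ or $\eta$, and $\eps=1$ from then on. Thus $\xi$ and $\eta$ are nondecreasing along $u_k$, and the marked letter is a cut of $u_k$.

For $i<k$, the word $u_i$ equals $\tau_{m_i,n_i}(u_{i+1})$ if $i$ is odd, and is a prefix of $\ls^{n_i}\sigma_{m_i,n_i}(u_{i+1})$ if $i$ is even. A cut $\lX$ remains a cut when we put letters $\ls$ in front of the word, or pass to a factor containing it. By Lemma~\ref{lem:cut}, the marked letter is therefore a cut of $u_{k-1},\dots,u_0$, and hence of $w$.
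\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider two distinct visits of a bi-infinite trajectory to crossroads. The word read between them contains a step, so it has a cut by Proposition~\ref{prop:cut}. If the cut is an $\lX$, then $\xi<0$ at the first visit and $\xi>0$ at the second, so the two crossroads lie in different columns. If it is a $\lY$, they lie in different rows. Hence no crossroad is visited twice, and Lemma~\ref{lem:crossroads} concludes the proof.
\end{proof}

\section{An example}

We take the example of~\cite{D}, where $a=b=1/2$ and $\tan\theta=\sqrt2-1$. All convergents equal $(1,2)$. Starting from one letter $\lY$ of $W_3$, which we underline, we get
\begin{align*}
w_3&=\underline{\lY},\\
w_2&=\lX\underline{\lY}\ls\ls,\\
w_1&=\lY\lX\lt\lt\ \underline{\lY}\ \lY\ls\ \lY\ls,\\
w_0&=\lX\lY\ls\ls\ \lX\ \lX\lt\ \lX\lt\ \lX\underline{\lY}\ls\ls\ \lX\lY\ls\ls\ \ls\ \lX\lY\ls\ls\ \ls .
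\end{align*}
A particle that starts from the crossroad $(0,0)$ towards the upper right and reads $w_0$ visits
\[
(0,0),(1,0),(1,1),(2,1),(3,1),(4,1),(5,1)\ \big|\ (5,2),(6,2),(6,3),(5,3),(5,4).
\]
The bar marks the underlined letter. It is a cut, and the corresponding row of scatterers is crossed only once. The portion after the bar returns to its initial column, so none of its letters $\lX$ is a cut. For this portion one renormalization leaves $\lY\ls\lY\ls$, and both remaining steps are cuts.

\end{document}
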